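\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{Ranking on directed configuration networks:\\ a proof by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
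\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Chen, Litvak and Olvera-Cravioto: in the directed configuration model, the generalized PageRank of a typical node has a weak limit, which is built from the endogenous solution of
\[
\cR \eqd \sum_{j=1}^{\cN} \cC_j \cR_j + \cQ .
\]
Earlier proofs truncate the rank and then compare a neighborhood of the node with a branching tree. The proof given here does neither. Switching a few edges shows that the amounts of rank carried by the edges are asymptotically exchangeable. The fixed-point equation then comes from looking at randomly chosen edges from each of their two ends. Weights and personalization values may have either sign, and the hypotheses are weaker than the original ones.

\vspace{3mm}
\noindent {\em Keywords:} PageRank, directed configuration model, switchings, exchangeability, stochastic fixed-point equations.
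\end{abstract}

\section{Introduction}

A standard way to measure the importance of a node in a directed network is to let it inherit importance from the nodes that point to it. On a graph with nodes $1,\dots,n$, this leads to the linear system
\begin{equation}\label{eq:rank}
R_j = \sum_{i \to j} C_i R_i + Q_j, \qquad j=1,\dots,n,
\end{equation}
where the sum has one term for each edge entering $j$. The $C_i$ are called weights and the $Q_j$ personalization values. The PageRank of Brin and Page \cite{BP}, multiplied by $n$, is the case $Q_j=1-c$ and $C_i=c/D_i$, where $0<c<1$ and $D_i$ is the out-degree of $i$.

To explain why PageRank tends to have the same power law exponent as the in-degree, Volkovich and Litvak \cite{VL} and Jelenkovi\'c and Olvera-Cravioto \cite{JO} studied a distributional analogue of \eqref{eq:rank}, the stochastic fixed-point equation
\begin{equation}\label{eq:SFPE}
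\cR \eqd \sum_{j=1}^{\cN} \cC_j \cR_j + \cQ .
\end{equation}
Here the $\cR_j$ are i.i.d.\ copies of $\cR$, independent of the other variables on the right. Chen, Litvak and Olvera-Cravioto \cite[Theorem~6.4]{CLO} proved that this equation does describe the ranks in a large directed configuration model (DCM). Their proof replaces the rank by the result of finitely many matrix iterations, couples a breadth-first exploration of the graph with a tree, and then applies a convergence theorem for weighted trees from \cite{CO14}.

The simplest later approach that we know is that of Garavaglia, van der Hofstad and Litvak \cite{GHL}. They truncate the rank at a fixed depth, pass to the limit in a local topology on marked directed graphs, and remove the truncation on the limiting graph. To apply this to the DCM, they prove that the model converges locally to a branching tree. Olvera-Cravioto \cite{O21} extended the theorem of \cite{CLO} to dependent in- and out-degrees and to convergence in the Kantorovich--Rubinstein distance. Fraiman, Lin and Olvera-Cravioto \cite{FLO} treated nonlinear recursions, using the graph--tree couplings of \cite{O22}. For the DCM, all of these arguments need a description of the neighborhoods of a node, with their marks, at every depth.

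The contribution of this paper is a proof that needs no such description. We work with the exact solution of \eqref{eq:rank} and never explore the graph. The truncation and the comparison with a tree are both replaced by one linear identity, \eqref{eq:switch} below, which relates the solutions before and after some edges are switched. A tree appears only in the definition of the limit. Apart from textbook facts on weak convergence, no outside result is used.

The general techniques have precedents. Switchings are a classical tool for graphs with given degrees, see McKay \cite{McKay}, and Bauerschmidt, Knowles and Yau \cite{BKY} combine them with resolvent identities. Montanari \cite{Mon} and Panchenko \cite{Pan} derive distributional equations for exchangeable subsequential limits, in sparse inference and in spin glasses respectively. Our uniqueness step is the usual contraction argument, as in R\"osler \cite{Ros}, applied to sequences. The use of the product $\cC\cR$ as the unknown is taken from \cite{O21}.

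Section~\ref{S.Overview} states the result informally and explains the plan of the proof.

\section{Overview of the paper}\label{S.Overview}

\subsection{The main result in brief}

A node can be sampled uniformly, or with probability proportional to its out-degree. Suppose that its in-degree and personalization value converge to $(\cN_0,\cQ_0)$ under the first rule, and that its in-degree, personalization value and weight converge to $(\cN,\cQ,\cC)$ under the second. When $\cC$ is independent of $(\cN,\cQ)$, the theorem of \cite{CLO} says that the rank of a uniformly chosen node converges weakly to
\begin{equation}\label{eq:CLOlimit}
\cR^* = \sum_{j=1}^{\cN_0} \cC_j \cR_j + \cQ_0 .
\end{equation}
In this formula the $\cC_j$ are copies of $\cC$, the $\cR_j$ are copies of the endogenous solution of \eqref{eq:SFPE}, and all of them are independent of each other and of $(\cN_0,\cQ_0)$. Theorem~\ref{T.Main} contains this statement. It also allows $\cC$ to depend on $(\cN,\cQ)$, which takes no additional work.

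\subsection{Methodology}

Sections~\ref{S.DCM} and~\ref{S.Rank} define the model and rewrite \eqref{eq:rank} in terms of \emph{flows}. The flow on an edge leaving node $i$ is $C_iR_i$. The proof then has two steps.
\begin{enumerate}
\item \emph{Switching} (Section~\ref{S.Switch}). The flows arriving at $m$ given inbound half-edges have almost the same joint law, whichever $m$ half-edges are given. Along a subsequence, one random sequence $\bZ$ therefore describes all such choices.

\item \emph{Sampling edges from both ends} (Section~\ref{S.Main}). Pick $m$ edges at random. Seen from the nodes they enter, their flows are $m$ terms of $\bZ$. Seen from the nodes they leave, the same flows are weighted sums of terms of $\bZ$. This gives an equation for the law of $\bZ$, which forces its terms to be i.i.d.\ and identifies their distribution.
\end{enumerate}
The three lemmas used along the way are proved in Section~\ref{S.Proofs}.

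\section{The directed configuration model}\label{S.DCM}

We use the model of \cite{CO13} with the terminology of \cite{CLO}. An \emph{extended bi-degree sequence} gives each node $i\in\{1,\dots,n\}$ an in-degree $N_i$ and an out-degree $D_i$ in $\mathbb{N}=\{0,1,\dots\}$, together with real numbers $C_i$ and $Q_i$, in such a way that
\[
L = L_n := \sum_{i=1}^n N_i = \sum_{i=1}^n D_i .
\]
The sequence may be random, and all of its entries may depend on $n$. Node $i$ owns $N_i$ inbound and $D_i$ outbound half-edges, or \emph{stubs}. Number the stubs of each kind from $1$ to $L$. Write $I_i$ for the set of inbound stubs of node $i$, and $v(f)$ for the owner of the outbound stub $f$.

\begin{defn}
Given the extended bi-degree sequence, let $\pi$ be a uniformly distributed permutation of $\{1,\dots,L\}$. The DCM is the multigraph that has, for each node $j$ and each $e\in I_j$, one edge from $v(\pi(e))$ to $j$.
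\end{defn}

\section{Ranks and flows}\label{S.Rank}

In this section and the next, the extended bi-degree sequence is deterministic and satisfies
\begin{equation}\label{eq:bounds}
L\ge1, \qquad \max_{1\le i\le n} |C_i|D_i \le c, \qquad \sum_{i=1}^n |Q_i| \le HL,
\end{equation}
where $0<c<1$ and $H<\infty$. Only $\pi$ is random. We write $\|\cdot\|$ for the $l_1$ norm.

\subsection{Definition of the rank vector}

Let $M_{ij}$ be $C_i$ times the number of edges from $i$ to $j$. In terms of row vectors, \eqref{eq:rank} reads $\mathbf{R}=\mathbf{R}M+\mathbf{Q}$. Every row of $M$ has norm at most $c$, so there is exactly one solution, namely $\mathbf{R}=\sum_{k\ge0}\mathbf{Q}M^k$. This is the vector called $\mathbf{R}^{(n,\infty)}$ in \cite{CLO}.

\subsection{The linear system for the flows}

The flow into the inbound stub $e$ is $X_e=C_iR_i$, where $i=v(\pi(e))$. By \eqref{eq:rank},
\begin{equation}\label{eq:flow}
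R_j = Q_j+\sum_{s\in I_j}X_s
\qquad\text{and}\qquad
X_e = C_i\Big(Q_i+\sum_{s\in I_i}X_s\Big), \quad i=v(\pi(e)).
\end{equation}
Define two $L\times L$ matrices and a column vector by
\[
U_{fe}=1(\pi(e)=f), \qquad A_{fs}=C_{v(f)}\,1(s\in I_{v(f)}), \qquad b_f=C_{v(f)}Q_{v(f)} .
\]
The second equation in \eqref{eq:flow} becomes $U\bX=\bb+A\bX$. Here $U$ is a uniformly distributed permutation matrix, while $A$ and $\bb$ are deterministic.

For $s\in I_i$, the $s$th column of $A$ has norm $|C_i|D_i\le c$. Hence $\|A\bx\|\le c\|\bx\|$ and $\|(U-A)\bx\|\ge(1-c)\|\bx\|$ for every $\bx$. It follows that $G=(U-A)^{-1}$ exists, and
\begin{equation}\label{eq:G}
\bX=G\bb, \qquad \|G\by\|\le\frac{\|\by\|}{1-c}\ \text{ for all }\by, \qquad \|\bb\|=\sum_{i=1}^n D_i|C_iQ_i|\le HL .
\end{equation}

\section{Switching edges}\label{S.Switch}

Fix a permutation matrix $T$. Replacing $U$ by $UT$ switches the edges at the inbound stubs that $T$ moves, and $UT$ is again uniformly distributed. So for a deterministic $\by\in\mathbb{R}^L$, the vectors
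\[
\bx=(U-A)^{-1}\by \qquad\text{and}\qquad \bx'=(UT-A)^{-1}\by
\]
have the same law. Subtracting $UT\bx'=\by+A\bx'$ from $U\bx=\by+A\bx$ gives
\begin{equation}\label{eq:switch}
U(\bx-T\bx')=A(\bx-\bx').
\end{equation}
We draw two consequences from this identity. The first is that, in expectation, no coordinate of $G\by$ takes more than a constant times its share of the norm.

\begin{lemma}\label{L.Flat}
Let $K=(1+c)/(1-c)^2$. For every deterministic $\by\in\mathbb{R}^L$ and every $e$,
\[
E|(G\by)_e|\le K\|\by\|/L .
\]
\end{lemma}

Taking for $\by$ the vector $\bb$, and then a column of $A$, we get
\begin{equation}\label{eq:two}
E|X_e|\le KH \qquad\text{and}\qquad E|(GA)_{es}|\le K/L \qquad\text{for all } e,s .
\end{equation}
The entry $(GA)_{es}$ measures how much of the flow into $s$ later reaches $e$. The second bound, which includes the case $e=s$, takes the place of the locally tree-like property. It leads to the second consequence of \eqref{eq:switch}.

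\begin{lemma}[Switching lemma]\label{L.Switch}
Let $e_1,\dots,e_m$ be distinct inbound stubs, and let $g:\mathbb{R}^m\to[0,1]$ be $1$-Lipschitz for the $l_1$ norm. Then
\[
\big|E[g(X_{e_1},\dots,X_{e_m})]-E[g(X_1,\dots,X_m)]\big|\le 3m^2K\sqrt{H/L}.
\]
\end{lemma}

\section{Identification of the limit}\label{S.Main}

\subsection{The stochastic fixed-point equation}\label{S.SFPE}

Let $(\cN,\cQ,\cC)$ be a random vector in $\mathbb{N}\times\mathbb{R}^2$ such that
\begin{equation}\label{eq:moments}
\rho:=E[\cN|\cC|]<1 \qquad\text{and}\qquad E|\cC\cQ|<\infty .
\end{equation}
Consider a Galton--Watson tree with root $\emptyset$ whose nodes carry i.i.d.\ copies $(\cN_\bi,\cQ_\bi,\cC_\bi)$ of this vector, $\cN_\bi$ being the number of children of $\bi$. Let $\Pi_\bi$ be the product of the weights on the path from the root to $\bi$, with $\bi$ included and the root left out, so that $\Pi_\emptyset=1$. Put
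\[
\cR=\sum_{\bi}\Pi_\bi\cQ_\bi \qquad\text{and}\qquad \cX=\sum_{\bi}\cC_\emptyset\Pi_\bi\cQ_\bi .
\]
In the second series, the absolute values of the terms of generation $k$ have expected sum $\rho^kE|\cC\cQ|$. So this series converges absolutely a.s., and $E|\cX|<\infty$. Splitting the tree at the root shows that $\cR$ is $\cQ_\emptyset$ plus $\cN_\emptyset$ independent copies of $\cX$. Since $\cX=\cC_\emptyset\cR$,
\begin{equation}\label{eq:X}
\cX\eqd\cC\Big(\cQ+\sum_{j=1}^{\cN}\cX_j\Big),
\end{equation}
where the $\cX_j$ are i.i.d.\ copies of $\cX$, independent of $(\cN,\cQ,\cC)$. For a vector $(\cN_0,\cQ_0)$ in $\mathbb{N}\times\mathbb{R}$, independent of the $\cX_j$, we define
\begin{equation}\label{eq:limit}
\cR^*=\cQ_0+\sum_{j=1}^{\cN_0}\cX_j .
\end{equation}
When $\cC$ is independent of $(\cN,\cQ)$, the series $\cR$ is by definition the \emph{endogenous solution} of \eqref{eq:SFPE}, and it is independent of $\cC_\emptyset$. In that case \eqref{eq:limit} is the same as \eqref{eq:CLOlimit}.

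We do not know in advance that different flows become independent, so we need a version of \eqref{eq:X} for sequences. Give $\mathbb{R}^\infty$ the product topology. For $\mathbf{z}\in\mathbb{R}^\infty$ and a sequence $\mathbf{w}=\{(k_a,q_a,t_a)\}_{a\ge1}$ in $\mathbb{N}\times\mathbb{R}^2$, let $B_1,B_2,\dots$ be consecutive blocks of the integers $1,2,\dots$, with sizes $k_1,k_2,\dots$, and set
\[
\Psi(\mathbf{w},\mathbf{z})=\Big\{t_a\Big(q_a+\sum_{s\in B_a}z_s\Big)\Big\}_{a\ge1}.
\]
Let $\Psi_m$ consist of the first $m$ coordinates of $\Psi$. It uses only the first $m$ triples of $\mathbf{w}$, and it is continuous because the $k_a$ are integers.

\begin{lemma}\label{L.Unique}
Assume \eqref{eq:moments}, and let $\bW$ be a sequence of i.i.d.\ copies of $(\cN,\cQ,\cC)$. Let $\bZ$ be a random element of $\mathbb{R}^\infty$, independent of $\bW$, with $\sup_aE|Z_a|<\infty$ and $\bZ\eqd\Psi(\bW,\bZ)$. Then the $Z_a$ are i.i.d.\ copies of $\cX$.
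\end{lemma}

We now let $n$ vary and allow the extended bi-degree sequence to be random. The two sampling rules of Section~\ref{S.Overview} correspond to the probability measures
\[
F_n^*=\frac1n\sum_{i=1}^n\delta_{(N_i,Q_i)} \qquad\text{and}\qquad F_n=\sum_{i=1}^n\frac{D_i}{L_n}\,\delta_{(N_i,Q_i,C_i)} .
\]

\begin{assum}\label{A}
As $n\to\infty$:
\begin{itemize}
\item[(a)] for some constants $0<c<1$ and $H<\infty$, the probability of \eqref{eq:bounds} tends to one;
\item[(b)] $\max_iD_i/L_n\to0$ in probability;
\item[(c)] $F_n^*$ and $F_n$ converge weakly, in probability, to the laws of random vectors $(\cN_0,\cQ_0)$ and $(\cN,\cQ,\cC)$, respectively.
\end{itemize}
\end{assum}

\begin{remark}\label{R.Compare}
The hypotheses of \cite[Theorem~6.4]{CLO} imply Assumption~\ref{A}. Under their Assumption~5.1, with probability tending to one, $\max_i|C_i|D_i\le c$, the ratio $L_n/n$ exceeds a positive constant, and both $\sum_i|Q_i|$ and $\sum_iD_i^2$ are at most a constant times $n$. This gives (a). It also gives (b), since $\max_iD_i\le(\sum_iD_i^2)^{1/2}$. Their Assumption~6.2 is (c) with convergence in the stronger Kantorovich--Rubinstein distance, and with $\cC$ independent of $(\cN,\cQ)$.
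\end{remark}

\subsection{Main result}

On the event where \eqref{eq:bounds} fails, the ranks may be defined arbitrarily. We write $\Rightarrow$ for convergence in distribution.

\begin{theo}\label{T.Main}
Suppose that Assumption~\ref{A} holds, and let $J$ be a uniformly chosen node, independent of the extended bi-degree sequence and of the pairing. Then \eqref{eq:moments} holds and
\[
R_J\Rightarrow\cR^*, \qquad n\to\infty,
\]
where $\cR^*$ is given by \eqref{eq:limit}. If $\cC$ is independent of $(\cN,\cQ)$, the limit is \eqref{eq:CLOlimit}.
\end{theo}

The variable $R_J$ is the one denoted by $R_1^{(n,\infty)}$ in \cite{CLO}, where the uniformly chosen node is given the label $1$. By Remark~\ref{R.Compare}, Theorem~\ref{T.Main} therefore contains \cite[Theorem~6.4]{CLO}.

\begin{proof}
It is enough to find, within any subsequence, a further subsequence along which $R_J\Rightarrow\cR^*$. Put the extended bi-degree sequences on one probability space. After passing to a subsequence, almost surely \eqref{eq:bounds} holds for all large $n$ and the limits in (b) and (c) hold. By conditioning and bounded convergence, we may thus assume that the extended bi-degree sequences are deterministic. By (b), $L\to\infty$. Moreover,
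\[
\sum_i\frac{D_i}{L}N_i|C_i|\le c \qquad\text{and}\qquad \sum_i\frac{D_i}{L}|C_iQ_i|\le H,
\]
so (c) and Fatou's lemma give \eqref{eq:moments}.

\smallskip
\emph{A limit for the flows.} Regard $\bX$ as an element of $\mathbb{R}^\infty$ by appending zeros. By \eqref{eq:two} its laws are tight. Along a further subsequence, $\bX\Rightarrow\bZ$ for some $\bZ$ with $\sup_aE|Z_a|\le KH$.

For an ordering $\sigma$ of the inbound stubs, write $\bX^\sigma=(X_{\sigma(1)},\dots,X_{\sigma(L)},0,\dots)$. Let $\sigma_n$ be a random ordering and $\mathbf{V}_n$ a random vector of fixed dimension. If the pair $(\mathbf{V}_n,\sigma_n)$ is independent of $\pi$ and $\mathbf{V}_n\Rightarrow\mathbf{V}$, then
\begin{equation}\label{eq:relabel}
(\mathbf{V}_n,\bX^{\sigma_n})\Rightarrow(\mathbf{V},\bZ), \qquad\text{with $\mathbf{V}$ and $\bZ$ independent.}
\end{equation}
Indeed, let $h$ be bounded and continuous, and let $g$ be a bounded Lipschitz function of finitely many coordinates. Conditioning on $(\mathbf{V}_n,\sigma_n)$ and using Lemma~\ref{L.Switch}, we get
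\[
E[h(\mathbf{V}_n)g(\bX^{\sigma_n})]=E[h(\mathbf{V}_n)]\,E[g(\bX)]+O(L^{-1/2})\to E[h(\mathbf{V})]\,E[g(\bZ)].
\]
In particular the joint characteristic functions converge, which proves \eqref{eq:relabel}.

\smallskip
\emph{Sampling edges from both ends.} Fix $m$, and let $e_1,\dots,e_m$ be i.i.d.\ uniform inbound stubs, independent of $\pi$. Given $\pi$, the outbound stubs $\pi(e_1),\dots,\pi(e_m)$ are also i.i.d.\ and uniform. Hence the nodes $i_a=v(\pi(e_a))$ form a vector that is \emph{also independent of $\pi$}, and the triples $(N_{i_a},Q_{i_a},C_{i_a})$ are i.i.d.\ with law $F_n$. Outside an event of probability at most $m^2\max_iD_i/L\to0$, the $i_a$ are distinct, and then so are the $e_a$. By \eqref{eq:flow},
\begin{equation}\label{eq:ends}
\{X_{e_a}\}_{a\le m}=\Big\{C_{i_a}\Big(Q_{i_a}+\sum_{s\in I_{i_a}}X_s\Big)\Big\}_{a\le m}.
\end{equation}
We apply \eqref{eq:relabel} to each side separately.

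For the left side, let $\sigma_n$ list $e_1,\dots,e_m$ first, skipping repetitions, and then the other stubs in increasing order. This ordering depends only on the $e_a$. So the left side converges in distribution to $(Z_1,\dots,Z_m)$.

For the right side, let $\sigma_n$ list the stubs of $I_{i_1},\dots,I_{i_m}$ first, in the same manner, and let $\mathbf{V}_n=\{(N_{i_a},Q_{i_a},C_{i_a})\}_{a\le m}$. This pair depends only on the $i_a$. When the $i_a$ are distinct, the right side of \eqref{eq:ends} equals $\Psi_m(\mathbf{V}_n,\bX^{\sigma_n})$. By (c) and the continuity of $\Psi_m$, it converges in distribution to $\Psi_m(\bW,\bZ)$, where $\bW$ is as in Lemma~\ref{L.Unique} and independent of $\bZ$.

The two limits have the same law for every $m$, so $\bZ\eqd\Psi(\bW,\bZ)$. By Lemma~\ref{L.Unique}, the $Z_a$ are i.i.d.\ copies of $\cX$.

\smallskip
\emph{The rank of node $J$.} Use \eqref{eq:relabel} once more, with $\mathbf{V}_n=(N_J,Q_J)$ and with $\sigma_n$ listing $I_J$ first. By \eqref{eq:flow} and continuous mapping,
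\[
R_J=Q_J+\sum_{a=1}^{N_J}X_{\sigma_n(a)}\ \Rightarrow\ \cQ_0+\sum_{a=1}^{\cN_0}Z_a\ \eqd\ \cR^* . \qedhere
\]
\end{proof}

\begin{remark}
The argument relies on the uniformity of the pairing. It does not cover the other graph models treated in \cite{GHL,O21,FLO}, and it does not address the stronger mode of convergence obtained in \cite{O21}.
\end{remark}

\section{Proofs}\label{S.Proofs}

It remains to prove the three lemmas.

\subsection{Proof of the bound on a single coordinate}

\begin{proof}[Proof of Lemma~\ref{L.Flat}]
Let $s\ne e$, and let $T$ in \eqref{eq:switch} be the transposition of $e$ and $s$. Since $U$ preserves the norm, $\|\bx-T\bx'\|\le c\|\bx-\bx'\|$. The coordinates other than $e$ and $s$ contribute equally to these two norms. As $c<1$, the inequality survives their removal:
\[
|x_e-x'_s|+|x_s-x'_e|\le c\,\big(|x_e-x'_e|+|x_s-x'_s|\big).
\]
Put $u_r=E|x_r|=E|x'_r|$. Applying the triangle inequality on both sides and taking expectations, we get $2(u_e-u_s)\le2c(u_e+u_s)$, that is,
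\[
u_e\le\frac{1+c}{1-c}\,u_s .
\]
This also holds for $s=e$. Now average over $s$, and use $\sum_su_s\le\|\by\|/(1-c)$ from \eqref{eq:G}.
\end{proof}

\subsection{Proof of the switching lemma}

\begin{proof}[Proof of Lemma~\ref{L.Switch}]
Let $S=\{1,\dots,m\}\cup\{e_1,\dots,e_m\}$. Choose a permutation $\tau$ that fixes every stub outside $S$ and has $\tau(a)=e_a$ for $a\le m$. Define $T$ by $(T\bx)_s=x_{\tau(s)}$, and take $\by=\bb$ in \eqref{eq:switch}. Then $\bx=\bX$, and $\bX':=\bx'$ has the same law as $\bX$. Subtracting $A(\bX-T\bX')$ from both sides of \eqref{eq:switch} and multiplying by $G$ gives $\bX-T\bX'=GA(T\bX'-\bX')$. In particular,
\[
X_a-X'_{e_a}=\sum_{s\in S}(GA)_{as}\,\big(X'_{\tau(s)}-X'_s\big), \qquad a\le m .
\]
We have $|g(\mathbf{z})-g(\mathbf{z}')|\le\min\{1,\|\mathbf{z}-\mathbf{z}'\|\}\le\|\mathbf{z}-\mathbf{z}'\|^{1/2}$, and the square root is subadditive. So the difference in the lemma is at most
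\[
\sum_{a\le m}\sum_{s\in S}E\Big[|(GA)_{as}|^{1/2}\,\big|X'_{\tau(s)}-X'_s\big|^{1/2}\Big]
\le2m^2\Big(\frac KL\cdot2KH\Big)^{1/2}\le3m^2K\sqrt{H/L},
\]
by the Cauchy--Schwarz inequality and \eqref{eq:two}.
\end{proof}

\subsection{Proof of the uniqueness of the fixed point}

\begin{proof}[Proof of Lemma~\ref{L.Unique}]
The blocks $B_a$ are disjoint, so by \eqref{eq:X} the i.i.d.\ sequence $\{\cX_a\}$ satisfies the same distributional equation as $\bZ$. Let $(\bY,\bY')$ be a coupling of $\bZ$ and $\{\cX_a\}$, independent of $\bW$, and put $\delta=\sup_aE|Y_a-Y'_a|<\infty$. Then $(\Psi(\bW,\bY),\Psi(\bW,\bY'))$ is another coupling of the same two laws. Conditioning on $\bW$ shows that
\[
E\big|\Psi(\bW,\bY)_a-\Psi(\bW,\bY')_a\big|\le E[\cN|\cC|]\,\delta=\rho\delta \qquad\text{for every } a .
\]
Repeating this with fresh copies of $\bW$, we obtain for every $k$ a coupling in which the mean distance in each coordinate is at most $\rho^k\delta$. Since $\rho<1$, the two sequences have the same finite-dimensional distributions.
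\end{proof}

\end{document}
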